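\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\Pm}{{\mathcal P}_m}

\begin{document}

\title[Automorphisms of geometries of equidistant codes]{A short proof of the automorphism theorem for geometries of binary equidistant codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{equidistant code, simplex code, point-line geometry, automorphism, transvection}
\subjclass[2020]{51E20, 51E22}

\begin{abstract}
Pankov, Petelczyc and \.Zynel described the automorphisms of the point-line geometries associated with binary equidistant codes.
We give a short elementary proof of this description for all parameters.
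When the weight is half of the length, the original statement needs a correction, which the proof also supplies.
\end{abstract}

\maketitle

\section{Introduction}

Equidistant linear codes, and simplex codes in particular, give rise to the point-line geometries studied in \cite{PPZ,PPZ-designs,Tyc}.
In the binary case, the points are the $2m$-element subsets of an $n$-element set, $n\ge 3m$, and three points form a line when each is the symmetric difference of the other two.
The singular subspaces correspond to the equidistant codes of length $n$ and weight $2m$.

The main theorem of Pankov, Petelczyc and \.Zynel \cite{PPZ} says that all automorphisms of this geometry come from coordinate permutations, apart from explicit exceptions for $n=4m-1$ and $n=4m$.
Their proof extends an automorphism to sums of two points by means of Pasch configurations and generalized Johnson graphs, and recognizes the vectors of weight two by comparing products of binomial coefficients.
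It goes on to use triangles, the Fundamental Theorem of Projective Geometry and a classification of cliques, with separate arguments for $n=3m$, $n=4m\pm1$ and $n=4m$.

We prove the theorem (Theorem \ref{theorem-aut}) from two lemmas, each valid for all $n\ge 3m$.
The first shows that an automorphism is linear by looking only at points which differ in one element.
The second finds the possible images of a vector of weight two.
It rests on the following observation: whether adding such a vector to a point gives a point is a \emph{linear} condition on that point.
This takes the place of all the counting, and the values $n=3m$ and $n=4m+1$ cease to be special.
After that, only the images of one basis have to be read off.

For $n=4m\ge 8$, the statement in \cite{PPZ} allows a single exceptional map as a factor, and in this literal form it is false (Proposition \ref{prop-product}).
Products of the exceptional maps must be allowed.
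With this correction for $n=4m\ge8$, and with no change for the other parameters, the theorem is proved here in full.

Several ingredients have earlier sources.
The Pasch configuration identity \eqref{eq-pasch} and the plan of passing through weight two come from \cite{PPZ}.
Our first lemma is an exact counterpart of the linearity test of David, Dinur, Goldenberg, Kindler and Shinkar \cite{DDGKS}, which concerns weights up to $n/2$.
Krasin \cite{Krasin} and De Winter and Korb \cite{DWK} studied permutations of the whole Boolean cube which preserve one distance, and they also reach weight two by counting.
The standard argument with intersecting pairs and the device of adding a coordinate, both used in our last step, appear in \cite{DWK}.
Finally, for $n\ne 4m$ the theorem can be deduced from Jones's determination of the automorphism groups of merged Johnson graphs \cite{Jones}, which relies on much deeper facts about permutation groups.
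None of these results is assumed below.

\section{Main objects and basic properties}

Fix integers $m\ge1$ and $n\ge 3m$.
We identify the vectors of $V={\mathbb F}_2^n$ with the subsets of $[n]=\{1,\dots,n\}$, so that addition is symmetric difference, and we write $X+a$ for $X+\{a\}$.
Integer coefficients of vectors are read modulo $2$.
A permutation of $[n]$ is identified with the corresponding coordinate permutation of $V$.
A \emph{pair} is a $2$-element set.
The subsets of even size form a hyperplane $S\subset V$, and the pairs $\{a,n\}$, $a\in[n-1]$, are a basis of $S$.

The \emph{points} of the geometry $\Pm$ are the $2m$-element subsets of $[n]$.
Its \emph{lines} are the triples of points with zero sum.
For a point $I$ and any $D\subset[n]$ we have $|I+D|=2m+|D|-2|I\cap D|$, and hence
\begin{equation}\label{eq-half}
I+D\in\Pm\quad\Longleftrightarrow\quad |I\cap D|=|D|/2 .
\end{equation}
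In particular, two points are collinear exactly when they share $m$ elements.

Every set of at least $3m$ elements contains the three points of some line, namely $A+B$, $B+C$, $C+A$ for disjoint $m$-element subsets $A,B,C$.
Every pair $\{a,b\}$ is the sum of two points $K+a$ and $K+b$, where $K$ is any $(2m-1)$-element set avoiding $a,b$.
Therefore, $\Pm$ spans $S$.

\begin{fact}\label{fact-star}
Two or more distinct, mutually intersecting pairs have a common element, unless they are precisely three pairs with zero sum.
\end{fact}

\begin{proof}
Let $\{x,y\}$ and $\{x,z\}$ be two of them.
A pair which meets both and avoids $x$ is $\{y,z\}$, and no fourth pair meets all three.
\end{proof}

\section{Automorphisms}

By an \emph{automorphism} of $\Pm$ we mean a permutation of the points which maps the set of lines onto itself.
A linear automorphism of $V$ preserving the set of points induces one.
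Besides the coordinate permutations, there are two families of such linear maps.

\begin{exmp}\label{exmp-l}
Let $n=4m-1$ and $i\in[n]$. Put
$$l_i(X)=X+|X\cap\{i\}|\,\bigl([n]\setminus\{i\}\bigr).$$
This is the linear involution denoted by $l_i$ in \cite{PPZ}.
It fixes the points which avoid $i$, and it sends the other points to points by \eqref{eq-half}.
\end{exmp}

\begin{exmp}\label{exmp-s}
Let $n=4m$ and let $A\subset[n]$ be of even size. Put
$$s_A(X)=X+|X\cap A|\,[n].$$
Then $s_As_B=s_{A+B}$ for all $A,B\in S$, so $s_A$ is a linear automorphism.
It sends each point to itself or to its complement, which is also a point.
The maps $s_{ij}$ and $s'_{ij}$ of \cite{PPZ} are $s_{\{i,j\}}$ and its composition with the transposition $(i\;j)$.
Splitting $A$ into pairs, we see that every $s_A$ is a product of maps $s_{ij}$.
\end{exmp}

\begin{theorem}\label{theorem-aut}
The automorphisms of $\Pm$ are precisely the maps induced by
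\begin{enumerate}[{\rm (1)}]
\item the coordinate permutations $\sigma$;
\item the compositions $\sigma l_i$, if $n=4m-1$;
\item the compositions $\sigma s_A$ with $|A|$ even, if $n=4m$.
\end{enumerate}
For $m=1$ the coordinate permutations suffice.
\end{theorem}

The formulation in \cite{PPZ} amounts to requiring $|A|=2$ in (3).
This requirement has to be dropped.

\begin{prop}\label{prop-product}
If $n=4m\ge8$, then the automorphism induced by $s_{12}s_{34}$ is induced neither by a coordinate permutation nor by the composition of a coordinate permutation with a single $s_{ij}$ or $s'_{ij}$.
\end{prop}

\begin{proof}
Linear maps which agree on $\Pm$ agree on $S$.
The number of pairs whose image under $s_A$ is not a pair equals $|A|(n-|A|)$, and composing with coordinate permutations does not change it.
For $s_{12}s_{34}=s_{\{1,2,3,4\}}$ this number is $4(n-4)$.
For the other maps in question it is $0$ or $2(n-2)$, which is smaller because $n>6$.
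\end{proof}

\begin{rem}
The omission comes from the list of maximal cliques with $n-1$ vertices in \cite[Subsection 4.5]{PPZ}.
Take all pairs through a fixed element and replace any number of them by their complements.
The result is always such a clique, but the list covers only $0$, $1$, $n-2$ or $n-1$ replacements.
\end{rem}

\section{Proof of Theorem \ref{theorem-aut}}

We have seen that the listed maps induce automorphisms.
Conversely, let $f$ be an automorphism of $\Pm$.
Then $f(I)+f(J)=f(I+J)$ for all collinear points $I,J$.

\subsection{First step}

\begin{lemma}\label{lemma-linear}
The map $f$ extends to a linear automorphism of $S$.
\end{lemma}

\begin{proof}
Fix $a\in[n-1]$ and put $T=[n]\setminus\{a,n\}$. We claim that
$$\delta(K)=f(K+a)+f(K+n)$$
is the same for all $(2m-1)$-element sets $K\subset T$.
If $m=1$, then $K+a$ and $K+n$ are collinear and $\delta(K)=f(\{a,n\})$.

Let $m\ge2$.
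If two such sets $K,L$ share $m$ elements, then $K+a$ is collinear to $L+n$, and $K+n$ is collinear to $L+a$. Hence
\begin{equation}\label{eq-pasch}
f(K+a)+f(L+n)=f(K+L+a+n)=f(K+n)+f(L+a),
\end{equation}
that is, $\delta(K)=\delta(L)$.
Now let $K'\subset T$ be obtained from $K$ by exchanging one element.
Form $L$ from the two elements of $K+K'$, any $m-1$ elements of $K\cap K'$, and any $m-2$ elements of $T\setminus(K\cup K')$; the last set has $n-2-2m\ge m-2$ elements.
Then $|L|=2m-1$ and $|L\cap K|=|L\cap K'|=m$, so $\delta(K)=\delta(L)=\delta(K')$.
Any two $(2m-1)$-element subsets of $T$ are joined by a chain of exchanges, and the claim follows.

Call this common value $v_a$, put $v_n=0$, and define a linear map $g$ on $V$ by $g(X)=\sum_{a\in X}v_a$.
By the claim, the function $f+g$ on $\Pm$ is invariant under every transposition $(a\;n)$.
These transpositions generate the symmetric group, so $f+g$ is a constant $c$.
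Both $f$ and $g$ sum to zero over a line, whence $c+c+c=0$ and $c=0$.
Thus $g$ extends $f$, and $g(S)=S$ because $\Pm$ spans $S$.
\end{proof}

From now on, $f$ denotes this extension.

\subsection{Second step}

Call the parameters \emph{exceptional} if $m\ge2$ and $n\in\{4m-1,4m\}$.

\begin{lemma}\label{lemma-pair}
Let $D$ be the image of a pair under $f$.
Then either $D$ is a pair, or the parameters are exceptional and $|D|=4m-2$.
\end{lemma}

\begin{proof}
Let $D=f(E)$, where $E$ is a pair, and let $|D|=2d$ with $d\ge2$.
Consider the linear functional $\varphi(X)=|f^{-1}(X)\cap E|\bmod 2$ on $S$.
For every point $I$, two applications of \eqref{eq-half} give
\begin{equation}\label{eq-phi}
\varphi(I)=1\ \Longleftrightarrow\ f^{-1}(I)+E\in\Pm\ \Longleftrightarrow\ I+D\in\Pm\ \Longleftrightarrow\ |I\cap D|=d .
\end{equation}
Since $\varphi\ne0$ and $\Pm$ spans $S$, we can fix a point $I$ with $\varphi(I)=1$. Then
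$$|I\cap D|=|D\setminus I|=d,\qquad |I\setminus D|=2m-d,\qquad \bigl|[n]\setminus(I\cup D)\bigr|=n-2m-d .$$

Suppose that one of the last two numbers is at least $2$.
Then there are disjoint pairs $X,Y$ which both join $D\setminus I$ to $I\setminus D$, or both join $I\cap D$ to $[n]\setminus(I\cup D)$.
The sets
$$I+X,\qquad I+Y,\qquad I+X+Y$$
are points, and they meet $D$ in $d\pm1$, $d\pm1$ and $d\pm2$ elements.
By \eqref{eq-phi}, $\varphi$ vanishes on all three.
But their sum is $I$, a contradiction.

So $2m-d$ and $n-2m-d$ belong to $\{0,1\}$.
If $d=2m$, then $D$ contains the three points of a line.
By \eqref{eq-phi}, $\varphi$ equals $1$ on each of them, although their sum is zero.
Therefore $d=2m-1$, which gives $m\ge2$ and $n\in\{4m-1,4m\}$.
\end{proof}

\subsection{The non-exceptional case}

By Lemma \ref{lemma-pair}, the sets $E_a=f(\{a,n\})$, $a\in[n-1]$, are pairs.
For $a\ne b$ the sum $E_a+E_b=f(\{a,b\})$ is also a pair, so $E_a$ meets $E_b$.
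The $E_a$ are linearly independent, and by Fact \ref{fact-star} they have a common element.
Hence there is a permutation $\sigma$ of $[n]$ with $E_a=\{\sigma(a),\sigma(n)\}$ for all $a\in[n-1]$.
Then $f$ and $\sigma$ agree on a basis of $S$, and so on $\Pm$.

\subsection{The exceptional cases}\label{subs-exc}

Put $N=[4m]\supset[n]$ and regard all sets as subsets of $N$.
By Lemma \ref{lemma-pair}, for each $a\in[n-1]$ there is a pair $E_a\subset N$ such that $f(\{a,n\})$ is $E_a$ or $E_a+N$.
Let $A$ be the set of those $a\in[n-1]$ for which it is $E_a+N$.

For $a\ne b$, the set $E_a+E_b$ is $f(\{a,b\})$ or its complement in $N$, so its size is $2$ or $4m-2$.
Since $4m-2>4$, the size is $2$.
Thus the $E_a$ are $n-1>3$ distinct, mutually intersecting pairs.
By Fact \ref{fact-star}, there is a permutation $\pi$ of $N$ with $E_a=\{\pi(a),\pi(n)\}$ for all $a\in[n-1]$. Then
\begin{equation}\label{eq-form}
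f(X)=\pi(X)+|X\cap A|\,N\qquad\text{for all }X\in S,
\end{equation}
since both sides are linear and agree on the pairs $\{a,n\}$.

\emph{The case $n=4m$.}
Here $N\in S$ and $0\ne f(N)=N+|A|\,N$.
So $|A|$ is even, and \eqref{eq-form} says that $f=\pi s_A$ on $S$.

\emph{The case $n=4m-1$.}
By \eqref{eq-form}, $f(X)$ is the one of the sets $\pi(X)$, $\pi(X)+N$ which avoids $n+1$.
If $\pi$ fixes $n+1$, then $f=\pi$ on $S$.
Otherwise, write $\pi=\sigma\tau$, where $\tau$ is a transposition $(i\;\,n{+}1)$ and $\sigma$ fixes $n+1$.
For $X\subset[n]$ we have
$$l_i(X)=\tau(X)+|X\cap\{i\}|\,N .$$
So $\sigma l_i(X)$ is also one of $\pi(X)$, $\pi(X)+N$, and it avoids $n+1$.
Hence $f=\sigma l_i$ on $S$, and the proof is complete. \qed

\section{Remarks on the automorphism groups}

For non-exceptional parameters, Theorem \ref{theorem-aut} shows that the automorphism group of $\Pm$ is the symmetric group $S_n$.

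For exceptional parameters, $f$ determines the permutation $\pi$ in \eqref{eq-form}, because it determines $\pi(X)$ for every pair $X\subset[n]$.
The assignment $f\mapsto\pi$ is a homomorphism to $S_{4m}$.
It is onto, since it sends each coordinate permutation to itself and, for $n=4m-1$, sends $l_i$ to $(i\;\,n{+}1)$.
By Subsection \ref{subs-exc}, its kernel is trivial for $n=4m-1$.
For $n=4m$ the kernel consists of the maps $s_A$ with $A\subset[n-1]$ of even size, and these are distinct on $S$.
So, for $m\ge2$, the automorphism group is
$$S_{n+1}\quad\text{if } n=4m-1,\qquad\qquad ({\mathbb Z}/2{\mathbb Z})^{n-2}\rtimes S_n\quad\text{if } n=4m .$$

Lemma \ref{lemma-pair} can also be read in terms of this group.
The map $X\mapsto X+\varphi(X)D$ is the transvection obtained by conjugating the transposition of the two elements of $E$ by $f$.
In this sense the proof follows the classical practice of recognizing a symmetric group by its transpositions.

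\begin{thebibliography}{9}

\bibitem{DDGKS}
R. David, I. Dinur, E. Goldenberg, G. Kindler, I. Shinkar,
{\it Direct sum testing}, SIAM J. Comput. 46 (2017), 1336--1369.

\bibitem{DWK}
S. De Winter, M. Korb,
{\it Weak isometries of the Boolean cube}, Discrete Math. 339 (2016), 877--885; arXiv:1411.3432.

\bibitem{Jones}
G.A. Jones,
{\it Automorphisms and regular embeddings of merged Johnson graphs}, European J. Combin. 26 (2005), 417--435.

\bibitem{Krasin}
V.Yu. Krasin,
{\it On the weak isometries of the Boolean cube}, J. Appl. Ind. Math. 1 (2007), 463--467.

\bibitem{PPZ}
M. Pankov, K. Petelczyc, M. \.Zynel,
{\it Point-line geometries related to binary equidistant codes}, arXiv:2305.08531.
(All comments on this paper refer to the arXiv text.)

\bibitem{PPZ-designs}
M. Pankov, K. Petelczyc, M. \.Zynel,
{\it Symmetric $(15,8,4)$-designs in terms of the geometry of binary simplex codes of dimension $4$}, arXiv:2406.19710.

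\bibitem{Tyc}
A. Tyc,
{\it Distances in the collinearity graphs of geometries related to simplex codes}, arXiv:2611.00916.

\end{thebibliography}

\end{document}
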